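\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\DeclareMathOperator{\conv}{conv}

\title{Sharp constants in the intrinsic volume approximation\\ of the Euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dimensional constants in the asymptotic best approximation of the ball $D_n$ by polytopes under the $j$th intrinsic volume deviation. For each of the five classes of polytopes in the main theorem of Besau, Hoehner and Kur, we give explicit two-sided bounds, and we find the exact asymptotics in a range of $j$. In units of $\frac jnV_j(D_n)N^{-2/(n-1)}$, the error is $\ln 2+o(1)$ for $N$ facets in general position and $1\ll n-j\ll n$. It is $\ln(n/j)+O(1)$ for $N$ vertices in general position. For $N$ inscribed vertices and $\ln^2n\le j\ll n$, it is $\frac n2+\frac12\ln(2\pi n)+\ln j-1+o(1)$. For inscribed polytopes with $N$ facets and $j\le n/2$, a lattice construction improves the earlier bound by a factor of order $n$, which is best possible.
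\end{abstract}

\section{Introduction}

The volume error in the best approximation of the unit ball $D_n\subset\R^n$ by polytopes with $N$ vertices or facets decays like $N^{-2/(n-1)}$. The limit theorems of Gruber \cite{Gru} and Ludwig \cite{Lud} leave only a constant depending on $n$ to be found, and much work has gone into these constants \cite{Bor,GHK,HK,Kur,LSW,MS}.

Besau, Hoehner and Kur \cite{BHK} extended the problem to all intrinsic volumes $V_j$ by means of the deviation
\[
\Delta_j(K,L):=V_j(K)+V_j(L)-2V_j(K\cap L).
\]
Let $\cP_N$ and $\cP_{(N)}$ be the classes of polytopes with at most $N$ vertices and at most $N$ facets, respectively. A superscript $i$ restricts a class to polytopes contained in $D_n$, and a superscript $o$ to polytopes containing $D_n$. For such a class $\cC_N$, let $\lambda_j^-(\cC_N)$ and $\lambda_j^+(\cC_N)$ be the lower and upper limits, as $N\to\infty$, of
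\[
\frac{n\,N^{\frac2{n-1}}}{jV_j(D_n)}\,\inf_{P\in\cC_N}\Delta_j(D_n,P).
\]
An estimate stated for $\lambda_j$ is meant for both limits. In this normalization, \cite[Thm.~1 and Rmk.~2.1]{BHK} say that $\lambda_j(\cP_N^i)$ and $\lambda_j(\cP_{(N)}^o)$ equal $\frac n2+O(\ln n)$, and that
\[
\lambda_j(\cP^i_{(N)})=O(n),\qquad \lambda_j(\cP_N)=O\big(\min\{n/j,\ln n\}\big),\qquad \lambda_j(\cP_{(N)})=O(1)\ \text{ if } n-j=O(1).
\]

Our aim is to determine the values of these constants. We first show that, near the ball, $\Delta_j$ is an integral against curvature measures. This bounds $\Delta_j$ from below by a gap between two normalized intrinsic volumes. The Alexandrov--Fenchel inequality only makes such gaps nonnegative to first order, and we estimate them from below in terms of the number of vertices. The upper bounds come from random polytopes, the lattice $A_{n-1}^*$ and sphere coverings.

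\subsection*{Organization of the paper}
Section \ref{sec:results} contains the results and compares them with earlier work. Section \ref{sec:prelim} fixes notation. The integral formula, the gap estimate and the constructions occupy Sections \ref{sec:formula}, \ref{sec:gap} and \ref{sec:constr}. They are combined in Section \ref{sec:proof}.

\section{Statement of principal results}\label{sec:results}

\subsection{Intrinsic volume approximation of the Euclidean ball}

Put
\[
k:=n-j,\qquad \theta:=\frac j{n+1},\qquad \bt:=1-\theta,\qquad \Psi(s):=\frac{\ln(1/s)}{1-s}.
\]
Constants in $O(\cdot)$ are absolute, and $o(1)$ tends to zero as $n\to\infty$, uniformly in $j$.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $1\le j\le n$.
\begin{enumerate}
\item[i)] We have $\lambda^\pm_j(\cP_N^i)=\lambda^\pm_{n+1-j}(\cP^o_{(N)})=\frac n2+\frac12\ln n+\ln j+O(1)$. If $j\ge\ln^2n$, then with $c_n:=\frac n2+\frac12\ln(2\pi n^3)-1$,
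\[
c_n-\Psi(\theta)-o(1)\le\lambda_j(\cP_N^i)\le c_n-\ln\frac1\theta+o(1).
\]
\item[ii)] For inscribed polytopes with a bounded number of facets,
\[
\Psi(\bt)-\frac12-O\Big(\frac1{\sqrt{k+1}}\Big)\le\lambda_j(\cP^i_{(N)})\le\min\Big\{\frac{\pi e+o(1)}{12\,\bt},\ \ln\frac1{\bt}+\ln\ln n+O(1)\Big\}.
\]
\item[iii)] In general position with a bounded number of vertices,
\[
\Psi(\theta)-\Psi\Big(\frac{1+\theta}2\Big)-O\Big(\frac1{\sqrt j}\Big)\le\lambda_j(\cP_N)\le\ln\frac{1+\theta}{2\theta}+O\Big(\frac1{\sqrt j}\Big).
\]
\item[iv)] In general position with a bounded number of facets,
\[
\Psi(\bt/2)-\Psi(\bt)-O\Big(\frac1{\sqrt{k+1}}\Big)\le\lambda_j(\cP_{(N)})\le\ln2+O\Big(\frac1{\sqrt{k+1}}\Big).
\]
\end{enumerate}
\end{theorem}

The difference $\Psi(s)-\ln(1/s)$ lies in $[0,1]$ and tends to $0$ as $s\to0$. Hence each part contains an exact asymptotic formula.

\begin{corollary}\label{cor:exact}
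As $n\to\infty$,
\begin{align*}
\lambda_j(\cP^i_N)&=\tfrac n2+\tfrac12\ln(2\pi n)+\ln j-1+o(1)&&\text{if }\ln^2n\le j=o(n),\\
\lambda_j(\cP^i_{(N)})&=(1+o(1))\ln\tfrac n{k+1}&&\text{if }\ln\tfrac n{k+1}\big/\ln\ln n\to\infty,\\
\lambda_j(\cP_N)&=\ln\tfrac nj+O(1)&&\text{for all }j,\\
\lambda_j(\cP_{(N)})&=\ln2+o(1)&&\text{if }k\to\infty\text{ and }k=o(n).
\end{align*}
\end{corollary}

\begin{remark}
The upper bounds in i), iii) and iv) come from random polytopes. Multiplying $N$ by a constant $c$ lowers the normalized error in i) by $\ln c+o(1)$. So for $\ln^2n\le j=o(n)$, a random inscribed polytope needs only $1+o(1)$ times as many vertices as the best one. For every $j$, a constant multiple suffices.
\end{remark}

\begin{remark}
Since $\frac12\le-s\Psi'(s)\le1$, the main terms in iii) and iv) differ by a factor of at most $2$ for all $j$. In ii) the order is sharp whenever $j/n$ stays away from $1$. For $j=o(n)$, the constant in ii) lies between $\frac12-o(1)$ and $\frac{\pi e}{12}+o(1)$, where $\frac{\pi e}{12}=0.711\ldots$
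\end{remark}

\begin{remark}
One would like to know whether random polytopes are asymptotically optimal in iii) and iv) for \emph{every} $j$. We do not settle this. Remark \ref{rem:false} shows that the most natural inequality implying it in the middle range is false. We also leave open the existence of the limits in $N$, and the order in ii) when $n/(k+1)\to\infty$ more slowly than every power of $\ln n$.
\end{remark}

\subsection{The Wills deviation}

Let $\Delta_\Sigma:=\sum_j\Delta_j$ and $\widehat W(D_n):=\sum_jjV_j(D_n)$. For $\cP_N$, the upper bound $O(\frac{\ln n}n)\widehat W(D_n)$ was proved in \cite{BHK}. We find the constant.

\begin{corollary}\label{cor:wills}
The lower and upper limits of $N^{\frac2{n-1}}\inf_{P\in\cP_N}\Delta_\Sigma(D_n,P)$ both equal $\frac{\ln n+O(1)}{2n}\,\widehat W(D_n)$.
\end{corollary}

\subsection{Comparison with known results}

\begin{enumerate}
\item In i), the upper bound follows from Affentranger's formula \cite{Aff}. The lower bound for $j=1$ is due to Hoehner and Kur \cite{HK}. The identity between the two classes was known for $j\in\{1,n\}$ \cite{GG,Gru}. Nonasymptotic bounds of the correct order appear in \cite{HSW25}.
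\item For $j=n$, Gorodzha, Hoehner and Kur \cite{GHK} proved that $\sqrt n\,\lambda_n(\cP_N)$ lies asymptotically between $\sqrt{2/\pi}$ and $2\sqrt{2/\pi}$, and that $\lambda_n(\cP_{(N)})\ge\ln2-o(1)$. Kur \cite{Kur} showed $\lambda_n(\cP_{(N)})\le0.968\ldots+o(1)$. Parts iii) and iv) add nothing at $j=n$.
\item For $j=n-1$ and $\cP_{(N)}$, the order was found in \cite{HSW18,Kur}. The paper \cite{BH} treats a different, smaller distance built from projections.
\end{enumerate}

Several ingredients have precedents. Dilated random polytopes were used in \cite{LSW,Kur,BHK,GHK}. For the volume, lower bounds from the second moment of a simplex appear in \cite{Bor,GHK}. Lemma \ref{lem:quant} is the usual sphere bound of quantization theory \cite{Zad}. Proposition \ref{prop:formula} is modelled on the Monge--Amp\`ere energy and the $d_1$ distance of pluripotential theory \cite{Dar}. Lemma \ref{lem:mink} is a polytopal weighted Minkowski formula. Its smooth counterpart was applied to \emph{upper} bounds on Alexandrov--Fenchel deficits in \cite{KW}.

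\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Let $d:=n-1$ and $\tau:=N^{-2/d}$. The symbols $O_n$ and $o_n$ refer to a fixed dimension, with $o_n$ taken as $N\to\infty$. We write $\approx$ and $\gtrsim$ for relations that hold up to $o_n(\tau)$. Put $\alpha_n:=(|\partial D_n|/|D_{n-1}|)^{2/d}\ge1$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\tfrac n2\alpha_n=\tfrac n2+\tfrac12\ln(2\pi n)+O\big(\tfrac{\ln^2n}n\big),\qquad |\partial D_n|^{2/d}=\tfrac{2\pi e}n\big(1+O(\tfrac1n)\big).
\end{equation}
For a convex body $K$, set
\[
v_m:=\frac{V_m(K)}{V_m(D_n)},\qquad b_m:=v_{m+1}-v_m,\qquad w_m:=\frac{v_m-1}m,\qquad e_m:=w_m-w_{m+1}.
\]
Thus $w_m$ is the mean of $b_0,\dots,b_{m-1}$, and $b_m=w_{m+1}-me_m$. The undefined quantities $e_0,e_n$ will only occur with coefficient zero. The function
\[
\Phi(s):=-s\Psi'(s)=\frac{1-s+s\ln s}{(1-s)^2}=\int_0^1\frac{1-y}{1-y+sy}\,dy
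\]
is convex and decreases from $1$ to $\frac12$ on $[0,1]$. It satisfies $|\Phi'|\le\Psi$ and
\begin{equation}\label{eq:ode}
(1+s)\Phi(s)-s(1-s)\Phi'(s)=1.
\end{equation}

\paragraph{Support measures.} We use the following facts from \cite[Ch.~4, 5]{Sch}. The support measures $\Theta_0(K),\dots,\Theta_d(K)$ live on pairs $(x,u)$, where $u$ is an outer unit normal at $x\in\partial K$. They are weakly continuous in $K$. We normalize them so that $\Theta_m$ has mass $v_m$. With $h:=x\cdot u=h_K(u)$,
\[
b_m=\int(h-1)\,d\Theta_m\qquad(0\le m\le d).
\]
For a polytope whose $m$-faces $F$ have spherical normal images $N(F)$,
\begin{equation}\label{eq:poly}
|\partial D_n|\binom dm\Theta_m=\sum_F\mathcal H^m|_F\otimes\mathcal H^{d-m}|_{N(F)}.
\end{equation}
The $u$-marginal of $\Theta_m$ is the area measure $S_m$. On an open set it is determined by the values of $h_K$ there.

Let $s_m$ be the $m$th normalized elementary symmetric function. For smooth $K$, the measure $S_m$ has density $s_m(\nabla^2h_K+h_KI)$. The $x$-marginal of $\Theta_{d-m}$ has density $H_m$, which is $s_m$ of the principal curvatures. Both densities are taken with respect to $\mathcal H^d/|\partial D_n|$.

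Finally, let $t\in[0,1]$ and $\pi_m:=\binom dmt^m(1-t)^{d-m}$. By the local Steiner formula, the map
\begin{equation}\label{eq:z}
z:=tx+(1-t)u
\end{equation}
pushes $\sum_m\pi_m\Theta_m$ forward to $\mathcal H^d/|\partial D_n|$ on the boundary of $tK+(1-t)D_n$.

\begin{lemma}\label{lem:conv}
If $\Delta_j(D_n,K_N)\to0$, then $K_N\to D_n$ in the Hausdorff metric.
\end{lemma}
\begin{proof}
Both $V_j(D_n)-V_j(K_N\cap D_n)$ and $V_j(K_N)-V_j(K_N\cap D_n)$ tend to zero. By compactness and strict monotonicity of $V_j$, the first fact gives $K_N\cap D_n\to D_n$. Suppose infinitely many $K_N$ contained a point of norm $1+\delta$. Then $\limsup V_j(K_N)\ge V_j(\conv(D_n\cup\{p\}))>V_j(D_n)$ for some $p$ of that norm, contradicting the second fact.
\end{proof}

\section{An integral formula for the deviation}\label{sec:formula}

For $K$ containing the origin in its interior, let
\[
I_k(K):=\frac1{k+1}\sum_{m=0}^k\int|h_{K^\circ}-1|\,dS_m(K^\circ).
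\]

\begin{proposition}\label{prop:formula}
Let $(1-\eps)D_n\subset K\subset(1+\eps)D_n$, where $\eps$ is small in terms of $n$. Then
\begin{align}
\Delta_j(D_n,K)&=(1+O_n(\eps))\,jV_j(D_n)\,I_k(K),\label{eq:F1}\\
I_k(K)&=\frac{1+O_n(\eps)}{k+1}\sum_{m=j-1}^d\int\big|\|x\|-1\big|\,d\Theta_m(K),\label{eq:F2}\\
w_j(K)&=-w_{k+1}(K^\circ)+O_n(\eps)\,I_k(K).\label{eq:F3}
\end{align}
\end{proposition}

\begin{proof}
Put $g:=h_{K^\circ}$. By continuity it suffices to prove \eqref{eq:F2} and \eqref{eq:F3} when $g$ is smooth and $A:=\nabla^2g+gI$ is positive definite. We have $g=1+O(\eps)$. Also $\|\nabla g\|^2=O(\eps)$, because $g^2+\|\nabla g\|^2$ is the squared norm of a point of $K^\circ$.

Parametrize $\partial K$ by $\omega\mapsto\omega/g(\omega)$ for $\omega\in\Sp$. The two fundamental forms are
\[
g^{-2}I+g^{-4}\nabla g\otimes\nabla g\qquad\text{and}\qquad \frac A{g\sqrt{g^2+\|\nabla g\|^2}}.
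\]
By the min-max principle, each principal curvature is $1+O(\eps)$ times the corresponding eigenvalue of $A$. Hence
\begin{equation}\label{eq:curv}
H_m\,d\mathcal H^d=(1+O_n(\eps))\,s_m(A)\,d\omega,
\end{equation}
which gives \eqref{eq:F2}.

Let $K_s$ have radial function $1/(1-s+sg)$. Its polar is $(1-s)D_n+sK^\circ$, so \eqref{eq:curv} holds for $K_s$ with $(1-s)I+sA$ in place of $A$. The normal velocity of $\partial K_s$ is $(1+O(\eps))(1-g)$. The derivative of $v_j(K_s)$ is $j/|\partial D_n|$ times the integral of this velocity against $H_k\,d\mathcal H^d$. Expanding $s_k((1-s)I+sA)$, we get
\[
\frac{d}{ds}w_j(K_s)=\sum_{m=0}^k\binom kms^m(1-s)^{k-m}\int(1+O_n(\eps))(1-g)\,dS_m(K^\circ).
\]
Integration over $s\in[0,1]$ yields
\begin{equation}\label{eq:energy}
w_j(K)=\frac1{k+1}\sum_{m=0}^k\int(1-g)\,dS_m(K^\circ)+O_n(\eps)I_k(K).
\end{equation}
This is \eqref{eq:F3}.

Now let $K$ be general, and apply \eqref{eq:energy} also to $K\cap D_n$. Its polar has support function $\max\{g,1\}$, and the same area measures as $K^\circ$ on the open set $\{g>1\}$. Since
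\[
\Delta_j(D_n,K)=jV_j(D_n)\big(w_j(K)-2w_j(K\cap D_n)\big)
\]
and $(1-g)+2(g-1)_+=|g-1|$, we obtain \eqref{eq:F1}.
\end{proof}

Let $l:=\lceil(k+1)/2\rceil$. Then $w_l-w_{k+1}$ is a linear combination of $b_0,\dots,b_k$ with coefficients of modulus at most $1/(k+1)$. Therefore
\begin{equation}\label{eq:gapfacets}
I_k(K)\ge w_l(K^\circ)-w_{k+1}(K^\circ).
\end{equation}
We have $I_{l-1}\le2I_k$ and $n+1-l=\lfloor(n+j+1)/2\rfloor$. So \eqref{eq:F3} turns \eqref{eq:gapfacets} into
\begin{equation}\label{eq:gapvertices}
(1+O_n(\eps))\,I_k(K)\ge w_j(K)-w_{\lfloor(n+j+1)/2\rfloor}(K).
\end{equation}

\section{Intrinsic volumes of polytopes with $N$ vertices}\label{sec:gap}

For $(x,u)\in F\times N(F)$, write $x=hu+x_F+x_N$, where $x_F$ is the orthogonal projection of $x$ onto the direction space of $F$.

\begin{lemma}\label{lem:mink}
For a polytope, a smooth function $\psi(x,u)$ and $0\le m<d$,
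\[
\int\Big(\psi+\frac{\nabla_x\psi\cdot x_F}{m+1}\Big)d\Theta_{m+1}=\int\Big(h\psi-\frac{\nabla_u\psi\cdot x_N}{d-m}\Big)d\Theta_m.
\]
\end{lemma}
\begin{proof}
For an $m$-face $F$ of an $(m+1)$-face $G$, let $\nu_{F,G}$ be the outer unit normal of $G$ along $F$. The outer unit normal of $N(F)$ along its facet $N(G)$ is then $-\nu_{F,G}$. Consider
\[
\sum_{F\subset G}\int_F\int_{N(G)}\psi\;x\cdot\nu_{F,G}.
\]
By the divergence theorem on $G$, it equals $\sum_G\int_G\int_{N(G)}\big((m+1)\psi+\nabla_x\psi\cdot x_G\big)$.

On $N(F)$, the field $x_N$ is the spherical gradient of $u\mapsto x\cdot u$, and its divergence is $-(d-m)h$. So the same sum equals $\sum_F\int_F\int_{N(F)}\big((d-m)h\psi-\nabla_u\psi\cdot x_N\big)$. Now use \eqref{eq:poly} and $(m+1)\binom d{m+1}=(d-m)\binom dm$.
\end{proof}

\begin{lemma}\label{lem:quant}
Let $P_N\in\cP_N$ converge to $D_n$, and fix $t\in[0,1]$. For each vertex $p$ of $P_N$, let $\mu_p$ be a measure dominated by $\sum_m\pi_m\Theta_m(P_N)$. If the sum of their masses tends to $M$, then with $z$ as in \eqref{eq:z},
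\[
\sum_p\int\|z-p\|^2\,d\mu_p\gtrsim\frac d{d+2}\,\alpha_nM^{1+2/d}\,\tau.
\]
\end{lemma}
\begin{proof}
Within distance $r=O_n(\sqrt\tau)$ of $p$, the boundary of $tP_N+(1-t)D_n$ is a graph of slope $o_n(1)$. Hence $\mu_p(\|z-p\|\le r)\le(1+o_n(1))\,r^d\alpha_n^{-d/2}$. The left side of the claim is therefore $\gtrsim\int_0^\infty(M-Nr^d\alpha_n^{-d/2})_+\,2r\,dr$, which equals the right side.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $P_N\in\cP_N$ converge to $D_n$, and suppose that $I_0(P_N)$ or $I_0(P_N^\circ)$ is $O_n(\tau)$. Then for $1\le m\le d$,
\[
\liminf_{N\to\infty}\frac{e_m(P_N)}\tau\ge\frac{d\,n^{-2/d}}{(d+2)^2}\cdot\frac{\Phi(m/d)}{m+1}.
\]
\end{proposition}

\begin{proof}
After a tiny perturbation, $P_N$ is simplicial. Let $\eps\to0$ be its Hausdorff distance from $D_n$. Define
\[
X_m:=\int\|x_F\|^2d\Theta_m,\qquad Y_m:=\int\|x_N\|^2d\Theta_m,\qquad a_m:=\frac12\int(\|x\|^2-1)\,d\Theta_m.
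\]
Put $T_m:=X_m+Y_m$ and $T:=\max_mT_m$. Note that $X_0=Y_d=0$.

\emph{Step 1: linear relations.} Let $q_m:=\int(h-1)^2d\Theta_m$. Lemma \ref{lem:mink} with $\psi=(h-1)^2$ gives
\[
q_{m+1}=(1+O(\eps))q_m+O(\eps)T.
\]
If $I_0(P_N^\circ)=O_n(\tau)$, then $q_0=O_n(\eps\tau)$. If $I_0(P_N)=O_n(\tau)$, then $q_d=O_n(\eps)(\tau+T)$; here we use \eqref{eq:F2} and the bound $0\le\|x\|-h\le\|x_F\|^2=O(\eps)$ on facets. In either case every $q_m$ is $O_n(\eps)(\tau+T)$.

The remaining identities of this step hold up to errors of that size. Lemma \ref{lem:mink} with $\psi=h-1$ and with $\psi=(\|x\|^2-1)/2$, together with Pythagoras' theorem, gives
\[
\frac{Y_m}{d-m}=b_m-b_{m+1}=(m+2)e_{m+1}-me_m,\qquad\frac{X_{m+1}}{m+1}=a_m-a_{m+1},\qquad a_m-b_m=\frac{T_m}2.
\]
Consequently
\begin{equation}\label{eq:rec}
T_m+\frac{2Y_m}{d-m}=T_{m+1}+\frac{2X_{m+1}}{m+1}.
\end{equation}
This determines $X_{m+1}$ from $X_m$ and the $e$'s. Starting from $X_0=0$, induction gives
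\begin{equation}\label{eq:XT}
\begin{gathered}
X_m=m\big[(d-m+2)e_m-(d-m)e_{m+1}\big],\qquad T_m=2me_m+2(d-m)e_{m+1},\\
a_m=w_{m+1}+(d-m)e_{m+1}.
\end{gathered}
\end{equation}
Indeed, with these values both sides of \eqref{eq:rec} equal $2(d+2)e_{m+1}$.

The left side of \eqref{eq:rec} lies in $[T_m,3T_m]$ and the right side in $[T_{m+1},3T_{m+1}]$. So each $e_m$ is at least $c(n)T-O_n(\eps\tau)$ for some $c(n)>0$. Pass to a subsequence. If $T/\tau\to\infty$, we are done. Otherwise $T=O_n(\tau)$, and all errors are $o_n(\tau)$.

\emph{Step 2: the number of vertices.} Let $x=\sum_i\beta_ip_i$ be uniform in an $m$-face with vertices $p_i$ and centroid $g_F$. Let $W$ be the mean of $\|x-g_F\|^2$. Since $\E\beta_i\beta_{i'}=(1+\delta_{ii'})/((m+1)(m+2))$,
\begin{equation}\label{eq:simplex}
\frac1{m+1}\sum_i\|p_i-g_F\|^2=(m+2)W,\qquad\E\sum_i\beta_i\|x-p_i\|^2=(m+1)W.
\end{equation}
Moreover $W\le\E\|x_F\|^2$, because the centroid minimizes the second moment.

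Take $t=m/d$. Then $m$ is a mode of the binomial law, so $\pi_m\ge1/n$. Apply Lemma \ref{lem:quant} with $\mu_p=\pi_m\beta_p\Theta_m$, where $\beta_p$ is the barycentric coordinate belonging to $p$. We have
\[
\sum_i\beta_i\|z-p_i\|^2=\sum_i\beta_i\|x-p_i\|^2+\|z-x\|^2,\qquad\|z-x\|\le\|x-u\|.
\]
It follows that
\begin{equation}\label{eq:entropy}
(m+1)X_m+T_m\gtrsim\varrho\tau,\qquad\varrho:=\frac d{d+2}\,n^{-2/d}.
\end{equation}

\emph{Step 3: the recursion.} Put $\phi_m:=(m+1)e_m/(\varrho\tau)$. By \eqref{eq:XT}, inequality \eqref{eq:entropy} reads
\[
\Big(d+m+\frac{2m}{m+1}\Big)\phi_m+(d-m)(m-1)(\phi_m-\phi_{m+1})\ge1-o_n(1).
\]
Now evaluate the left side at $\tilde\phi_m:=\Phi(m/d)/(d+2)$, and write $s=m/d$. By the convexity of $\Phi$ and by \eqref{eq:ode}, it is at most
\[
\frac{d\,[(1+s)\Phi(s)-s(1-s)\Phi'(s)]+2\Phi(s)}{d+2}\le1.
\]
The coefficient of $\phi_m$ is positive. That of $\phi_{m+1}$ is nonpositive and vanishes for $m=d$. Downward induction gives $\phi_m\ge\tilde\phi_m-o_n(1)$.
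\end{proof}

Summing over $p\le m<q$ and comparing with the integral of $\Phi(s)/s$, we obtain, for $1\le p\le q\le n$,
\begin{equation}\label{eq:sum}
\liminf_{N\to\infty}\frac n\tau(w_p-w_q)\ge\Psi\Big(\frac p{n+1}\Big)-\Psi\Big(\frac q{n+1}\Big)-O\Big(\frac1p+\frac{\ln^2n}n\Big).
\end{equation}

\section{Two constructions}\label{sec:constr}

\subsection{Random polytopes}

Let $R_N$ be the convex hull of $N$ independent uniform points on $\Sp$. Let $G_m:=\gamma_{m+1}^{2/d}$, where $\gamma_{m+1}$ has the Gamma distribution with shape $m+1$ and scale $1$. The logarithm of $\gamma_{m+1}$ differs from $\ln(m+1)$ by $O((m+1)^{-1/2})$ in $L^2$. Hence, for $0\le m\le d$,
\begin{equation}\label{eq:G}
\E\big|\tfrac n2G_m-\tfrac n2-\ln(m+1)\big|=O\big((m+1)^{-1/2}\big).
\end{equation}

\begin{lemma}\label{lem:random}
Under the measure $\E\Theta_m(R_N)$, the pair $\tau^{-1}(1-h,\,1-\|x\|)$ converges in distribution, and with its first moments, to $\frac{\alpha_n}2G_m\,(1,\,1-Z_m)$. Here $Z_m\in[0,1]$ is independent of $G_m$, and
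\[
\E\Big|Z_m-\frac2{m+2}\Big|=O\big((m+2)^{-3/2}\big).
\]
\end{lemma}

\begin{proof}
Let $F=\conv\{p_0,\dots,p_m\}$. On the unit normals of $F$, the map $u\mapsto((p_i-p_0)\cdot u)_{i=1}^m$ has Jacobian $m!\,\mathcal H^m(F)$. We may therefore use the coarea formula to integrate first over $u$, and then over points $p_i=hu+\sqrt{1-h^2}\,\xi_i$ with unit vectors $\xi_i\perp u$.

Let $\mathrm{vol}(\xi)$ be the $m$-volume of the simplex spanned by the $\xi_i$. Let $\sigma(h)$ be the normalized measure of the cap $\{y\in\Sp:y\cdot u>h\}$. By \eqref{eq:poly}, the joint law of $h$ and the $\xi_i$ under $\E\Theta_m(R_N)$ is proportional to
\[
(1-h^2)^{\frac{(m+1)d}2-1}(1-\sigma(h))^{N-m-1}\,dh\;\cdot\;\mathrm{vol}(\xi)^2\,d\xi_0\cdots d\xi_m.
\]
The barycentric coordinates $\beta$ of $x$ are uniform and independent of these variables. The total mass tends to $1$.

We have $1-\|x\|^2=(1-h^2)(1-Z_m)$ with $Z_m:=\|\sum_i\beta_i\xi_i\|^2$. Also $\sigma(h)\sim((1-h^2)/\alpha_n)^{d/2}$ as $h\to1$. The substitution $\gamma=N\sigma(h)$ and dominated convergence give the first assertion.

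Write $Z_m=\sum_i\beta_i^2+Q$, where $Q:=\sum_{i\ne i'}\beta_i\beta_{i'}\,\xi_i\cdot\xi_{i'}$. The first sum has mean $\frac2{m+2}$ and variance $\frac{4m}{(m+2)^2(m+3)(m+4)}$. It remains to bound $Q$ for $m\ge1$.

Fix $\beta$, and let $\E$ now refer to independent uniform $\xi_i$. Put $\eta_r:=\bigwedge_{i\ne r}\xi_i$ and $U:=\sum_r\|\eta_r\|^2$. Then $J:=m!\,\mathrm{vol}(\xi)=\|\sum_r(-1)^r\eta_r\|$. Averaging over independent sign changes of the $\xi_i$, denoted by $\E_\pm$, gives
\[
\E_\pm J^2=U,\qquad\E_\pm J^4\le3U^2,\qquad\E_\pm Q^2=2\sum_{i\ne i'}\beta_i^2\beta_{i'}^2(\xi_i\cdot\xi_{i'})^2.
\]
Given $\xi_i$ and $\xi_{i'}$, the conditional mean of $\|\eta_r\|^2$ is either constant or proportional to $1-(\xi_i\cdot\xi_{i'})^2$. So $\E[U(\xi_i\cdot\xi_{i'})^2]\le\E U/d$. Two applications of the Cauchy--Schwarz inequality now yield
\[
\frac{\E[J^2|Q|]}{\E J^2}\le\sqrt3\,\Big(\frac{\E[U\,\E_\pm Q^2]}{\E U}\Big)^{1/2}\le\sqrt{\frac6d}\,\sum_i\beta_i^2.
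\]
Since $m\le d$, the lemma follows.
\end{proof}

\subsection{A lattice construction}

\begin{lemma}\label{lem:lattice}
There are polytopes $Q_N\in\cP_N$ containing $D_n$ with
\[
\limsup_{N\to\infty}\frac{v_n(Q_N)-1}\tau\le\frac d{24}\big(\sqrt n\,|\partial D_n|\big)^{2/d}=\frac{\pi e}{12}+o(1).
\]
\end{lemma}

\begin{proof}
The lattice $A_d^*\subset\R^d$ has covolume $n^{-1/2}$. Its Delone cells are congruent simplices $\conv\{p_0,\dots,p_d\}$ with $\|p_i-p_{i'}\|^2=|i-i'|(n-|i-i'|)/n$; see \cite[Ch.~4, 21]{CS}. By cyclic symmetry, the centroid of such a simplex is its circumcenter $c$, and the circumradius satisfies $r^2=d(d+2)/(12n)$. By \eqref{eq:simplex}, the mean of $\|x-c\|^2$ over a cell is $d/(12n)$.

Fix a small $\eta>0$. Choose finitely many disjoint closed caps $C_i\subset\Sp$ of radius at most $\eta$ that cover all but a fraction $\eta$ of the sphere. Let $C_i'$ be concentric with $C_i$ and have $1-\eta$ times its radius. Map $C_i$ stereographically to the tangent plane at its center. This changes distances by a factor $1+O(\eta)$.

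For small $\delta$, let $\Lambda$ consist of the preimages of $\delta A_d^*$ in the caps $C_i$, together with a maximal $\delta r$-separated subset of $\Sp\setminus\bigcup_iC_i'$. Then
\[
\#\Lambda=(1+O_n(\eta))\sqrt n\,|\partial D_n|\,\delta^{-d},
\]
and the caps of some radius $\varphi=(1+O(\eta))\delta r$ centered at $\Lambda$ cover $\Sp$. Hence $Q:=\conv\Lambda/\cos\varphi$ contains $D_n$, and $0\le\|x\|-1=O_n(\delta^2)$ on $\partial Q$.

Stereographic projection maps spheres to spheres. So each Delone cell whose circumball lies in the interior of the image of $C_i'$ produces a facet of $Q$. Its edge lengths are those of the cell up to factors $1+O(\eta)$. On this facet,
\[
\|x\|-1=\tfrac12\|x-c\|^2+O_n(\eta\delta^2),
\]
where $c$ is its circumcenter. These facets carry all but a fraction $O_n(\eta)$ of the surface area. Proposition \ref{prop:formula} with $j=n$ gives
\[
v_n(Q)-1\le\Big(\frac d{24}+O_n(\eta)\Big)\delta^2.
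\]
Choose $\delta$ so that $\#\Lambda\le N$, let $\eta\to0$ slowly as $N\to\infty$, and use \eqref{eq:stirling}.
\end{proof}

\begin{remark}\label{rem:false}
For random polytopes, Lemma \ref{lem:random} shows that $n(m+1)\E e_m/\tau$ tends to $1+o(1)$. For the polytopes just constructed, $X_d\approx2de_d$ shows that $n^2e_d/\tau$ tends to $\frac{\pi e}{12}+o(1)$, which is less than $1$ for large $n$. So Proposition \ref{prop:gap} becomes false if $\Phi$ is replaced by $1$.
\end{remark}

\section{Proofs of the principal results}\label{sec:proof}

By Lemma \ref{lem:conv} and \eqref{eq:F1}, the numbers $\lambda_j^\pm$ are the lower and upper limits of the infimum of $nI_k(K)/\tau$. Here $K$ ranges over the polytopes of the class whose distance from $D_n$ tends to zero sufficiently slowly.

For the lower bounds we take nearly optimal polytopes $K$. They satisfy $I_0(K)\le nI_k(K)=O_n(\tau)$, since $\lambda_j^+$ is finite. So Proposition \ref{prop:gap} applies to $K$ if it has at most $N$ vertices, and to $K^\circ$ if $K$ has at most $N$ facets.

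For the random upper bounds it suffices to bound the expectation of the integrals in $I_k$ or in \eqref{eq:F2}. Indeed, these integrals are nonnegative, and $R_N\to D_n$ in probability.

\subsection{Proof of Theorem \ref{thm:main} i): Inscribed and circumscribed case}

If $K\supset D_n$, then $I_k(K)=-w_{k+1}(K^\circ)$. If $P\subset D_n$, then $\Delta_j(D_n,P)=-jV_j(D_n)w_j(P)$. This proves the identity between the two classes.

Since $w_j$ is the mean of $b_0,\dots,b_{j-1}$, Lemma \ref{lem:random} and \eqref{eq:G} give
\[
\lambda_j^+(\cP_N^i)\le\frac1j\sum_{m<j}\frac n2\alpha_n\E G_m=\frac n2\alpha_n+\ln j-1+O(j^{-1/2}).
\]
By \eqref{eq:stirling}, this proves both upper bounds.

For the lower bounds we may assume that $P$ is simplicial with vertices on $\Sp$. At a vertex $p$ we have $1-h=\frac12\|u-p\|^2$. So Lemma \ref{lem:quant} with $t=0$ and $M=1$ gives $-w_1\gtrsim\frac d{d+2}\alpha_n\frac\tau2$. Adding \eqref{eq:sum} with $p=1$ and $q=j$, we get
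\begin{equation}\label{eq:ilower}
\lambda^-_j(\cP_N^i)\ge\frac n2\alpha_n+\ln j-O(1).
\end{equation}

Now let $n$ be large and $j\ge l:=\lceil\ln^2n\rceil$. Since $\sum_{m<j}e_m\le-w_j=O_n(\tau)$, the relations \eqref{eq:XT} hold up to $o_n(\tau)$. Choose $t$ with $td=(1-(\ln n)^{-1/4})\,l$, and put $M:=td+1$. Let $\mu_p$ be the part of $\sum_m\pi_m\Theta_m$ that comes from faces containing $p$. The sum of the masses tends to $M$.

On an $m$-face we have $1-\|x\|^2=\sum_i\beta_i\|x-p_i\|^2$. Averaging over $x$ and using \eqref{eq:simplex}, we find
\[
\E\sum_i\|z-p_i\|^2=(m+1)(1-t)^2\,\E\|x-u\|^2+(m+1+2t)\,\E(1-\|x\|^2).
\]
Integrate this against $\Theta_m$ and insert \eqref{eq:XT}. After dropping the term $-4t(d-m)e_{m+1}$, the result is at most
\[
-2(m+1+2t)w_{m+1}+2(m+1)\big[(1-t)^2me_m-t(2-t)(d-m)e_{m+1}\big]+o_n(\tau).
\]
Sum with the weights $\pi_m$, using $t(d-m)\pi_m=(1-t)(m+1)\pi_{m+1}$. The second term contributes $-2(1-t)\sum_m\pi_mm(m-1+t)e_m$. Lemma \ref{lem:quant} now gives
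\begin{equation}\label{eq:mix}
\sum_m\pi_m(m+1+2t)(-w_{m+1})\gtrsim\frac d{d+2}\,\alpha_nM^{1+2/d}\,\frac\tau2+(1-t)\sum_m\pi_mm(m-1)e_m.
\end{equation}
By Proposition \ref{prop:gap}, the last term is $\gtrsim(1-o(1))M\tau/n$.

We bound the left side of \eqref{eq:mix}, working up to $o_n(\tau)$. For $m<l$ we have $-w_{m+1}\le-w_l$. For the other indices, $X_m\ge0$ and \eqref{eq:XT} give $e_m\le n^2e_1/2$, and $e_1\le-w_l$. So $-w_{m+1}\le n^3(-w_l)$. By Chernoff's bound, $\sum_{m\ge l}\pi_m\le\exp(-c\ln^{3/2}n)$ with an absolute $c>0$. Thus the left side of \eqref{eq:mix} is at most $(1+n^{-2})(M+2t)(-w_l)$.

Both $\frac M{M+2t}$ and $\frac d{d+2}$ equal $1-\frac{2+o(1)}n$. It follows that
\[
\liminf_{N\to\infty}\frac n\tau(-w_l)\ge\frac n2\alpha_n+\ln l-1-o(1).
\]
Add \eqref{eq:sum} with $p=l$ and $q=j$. Since $\Psi(\frac l{n+1})=\ln\frac nl+o(1)$, we obtain $\lambda_j^-(\cP_N^i)\ge c_n-\Psi(\theta)-o(1)$.\qed

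\subsection{Proof of Theorem \ref{thm:main} ii): Inscribed case with bounded number of facets}

Let $K\in\cP^i_{(N)}$ and $Q:=K^\circ\supset D_n$. Then every $b_m(Q)$ is nonnegative, and $I_k(K)=w_{k+1}(Q)$.

Since $w_n=b_d+de_d$, we have $I_k(K)\ge(w_{k+1}-w_n)+de_d$. The lower bound follows from \eqref{eq:sum}, Proposition \ref{prop:gap} with $m=d$, and the values $\Psi(1)=1$ and $\Phi(1)=\frac12$.

Next, $w_{k+1}(Q)\le(v_n(Q)-1)/(k+1)$. So Lemma \ref{lem:lattice} gives the first upper bound.

For the second we use a theorem of B\"or\"oczky and Wintsche \cite{BW}: for $d\ge3$ and $0<\varphi<\pi/2$, the sphere $\mathbb S^d$ can be covered by caps of radius $\varphi$ with density at most $400d\ln d$. Hence at most $N$ caps suffice for some $\varphi$ with
\[
\varphi^2\approx\alpha_n(400d\ln d)^{2/d}\tau.
\]
Let $P$ be the convex hull of their centers, and put $Q:=P/\cos\varphi\supset D_n$. Then $w_{k+1}(Q)\approx\varphi^2/2+w_{k+1}(P)$. Applying \eqref{eq:ilower} to $P$, we obtain
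\[
\lambda_j^+(\cP^i_{(N)})\le\ln(n\ln n)-\ln(k+1)+O(1).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:main} iii): General position and bounded number of vertices}

The lower bound follows from \eqref{eq:gapvertices} and \eqref{eq:sum}.

For the upper bound, take $K=(1+y\alpha_n\tau/n)R_N$ with $y\in\R$. By \eqref{eq:F2} and Lemma \ref{lem:random},
\[
\lambda_j^+(\cP_N)\le\frac{\alpha_n}{k+1}\sum_{m=j-1}^d\E\Big|y-\frac n2G_m(1-Z_m)\Big|.
\]
Put $f(s):=1/s-\ln s$. By \eqref{eq:G} and Lemma \ref{lem:random}, for every $s\in[\frac{m+1}{n+1},\frac{m+2}{n+1}]$,
\[
\E\Big|\frac n2G_m(1-Z_m)-\frac n2-\ln(n+1)+f(s)\Big|=O\big(n(m+2)^{-3/2}\big).
\]
The mean of these errors over $j-1\le m\le d$ is $O(j^{-1/2})$, and the intervals tile $[\theta,1]$. So for any $s_0\in(0,1]$, the choice $y=\frac n2+\ln(n+1)-f(s_0)$ gives
\begin{equation}\label{eq:level}
\lambda_j^+(\cP_N)\le\frac{\alpha_n}{1-\theta}\int_\theta^1|f(s)-f(s_0)|\,ds+O(j^{-1/2}).
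\end{equation}
The function $f$ is decreasing and has antiderivative $s+(1-s)\ln s$. For $s_0=(1+\theta)/2$, the integral therefore equals $(1-\theta)\ln\frac{1+\theta}{2\theta}$. Finally, $\alpha_n=1+O(\frac{\ln n}n)$.\qed

\subsection{Proof of Theorem \ref{thm:main} iv): General position and bounded number of facets}

The lower bound follows from \eqref{eq:gapfacets} and \eqref{eq:sum}, applied to $K^\circ$.

For the upper bound, take $K^\circ=(1+y\alpha_n\tau/n)R_N$ with $y=\frac n2+\ln\frac{k+1}2$. Lemma \ref{lem:random} and \eqref{eq:G} give
\[
\lambda_j^+(\cP_{(N)})\le\frac{\alpha_n}{k+1}\sum_{m=0}^k\E\Big|y-\frac n2G_m\Big|=\int_0^1|\ln2s|\,ds+O\Big(\frac1{\sqrt{k+1}}\Big).
\]
The integral equals $\ln2$.\qed

\subsection{Proof of Corollary \ref{cor:wills}}

With $s_0=1$, the integral in \eqref{eq:level} equals $(1-\theta)\ln(1/\theta)$. So a single random polytope achieves $\ln(n/j)+O(1)$ in expectation for all $j$. Theorem \ref{thm:main} iii) gives a matching lower bound for each $j$. Hence both limits equal
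\[
\frac1n\sum_jjV_j(D_n)\Big(\ln\frac nj+O(1)\Big).
\]
The ratio of consecutive weights $jV_j(D_n)$ is $V_1(D_{n-j})/j$, which is of order $\sqrt{n-j}/j$. Thus the weights decay geometrically outside an interval $[c\sqrt n,C\sqrt n]$, with absolute constants $c$ and $C$. The weighted mean of $\ln(n/j)$ is therefore $\frac12\ln n+O(1)$.\qed

\end{document}
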